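# A short proof of the dimension paradox for exponential parameter rays

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bailesteanu, Balan and Schleicher proved that the parameter rays of the family $e^z+\kappa$ have Hausdorff dimension 1, while their escaping endpoints have dimension 2. We give a short elementary proof that uses no transversality, no smoothness of rays and no distortion theorem. The main point is that a multiple zero of a holomorphic function is a simple zero of one of its derivatives. We also prove directly Qiu's theorem that the escaping parameters have dimension 2, which the original proof quotes.

## 1. Introduction

Let $E_\kappa(z)=e^z+\kappa$. The orbit of the singular value is given by the entire functions
$$z_0(\kappa)=\kappa,\qquad z_{n+1}(\kappa)=e^{z_n(\kappa)}+\kappa .$$
The set of *escaping parameters* is $I=\{\kappa: z_n(\kappa)\to\infty\}$.

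We recall the parameter rays from [FS, FRS]. Put $F(t)=e^t-1$, and write $F^n$ for its iterates. For an integer sequence $s=(s_1,s_2,\dots)$, put
$$t_s=\limsup_{n\to\infty}F^{-n}(2\pi|s_{n+1}|).$$
When $t_s<\infty$, the *parameter ray* $G_s\colon(t_s,\infty)\to I$ is an injective curve. By definition, $\kappa=G_s(t)$ is the parameter whose singular value lies on the dynamic ray of address $s$ at potential $t$. The standard asymptotics of dynamic rays ([SZ]; see also [FS, §2]) then read
$$z_n(\kappa)=F^n(t)+2\pi i s_{n+1}+O(1)\qquad(n\to\infty).\tag{1}$$
We use nothing else about rays.

Let $I_R$ be the union of the parameter rays, and let $I_E=I\setminus I_R$. By [FRS], $I_E$ is the set of escaping endpoints of rays.

**Theorem** [BBS]. *$\dim_H I_R=1$ and $\dim_H I_E=2$.*

### Previous work

In the dynamical plane, McMullen [Mc] showed that exponential Julia sets have dimension 2. Karpińska [K] discovered that the rays without endpoints have dimension 1 for $\lambda e^z$ with $0<\lambda<1/e$. Schleicher and Zimmer [SZ] extended this to all exponential maps.

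In parameter space, Qiu [Q] proved that $\dim_H I=2$, and Bailesteanu, Balan and Schleicher [BBS] proved the Theorem. Theirs is the only earlier proof I know. It has four parts:

1. The transversality statement $z_n'(\kappa)\to\infty$ on $I_R$. This is derived from the fact that parameter rays are $C^1$ with $G_s'\ne0$, and from estimates for the derivatives of dynamic rays in both $t$ and $\kappa$.
2. Univalence lemmas for the maps $z_n$.
3. A covering argument controlled by Koebe's theorems.
4. An appeal to Qiu's theorem.

### What is new

We replace the first two parts by a short lemma on zeros and one application of the contraction principle. The covering argument then reduces to a single convergent series, and it proves a more general statement.

**Proposition A.** *Let $d>0$, and let $A\subset\mathbb Z[i]\setminus\{0\}$ satisfy $\sum_{q\in A}|q|^{-d}<\infty$. Then*
$$I(A)=\{\kappa\in I:\ \operatorname{dist}(z_n(\kappa),A)\le1\text{ for all large }n\}$$
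*has $d$-dimensional Hausdorff measure zero.*

The corresponding estimate in [BBS] concerns orbits in a parabolic region and assumes $z_n'(\kappa)\to\infty$. Proposition A has no hypothesis on derivatives.

The same contraction gives a direct proof of the fourth part, so we quote no dimension estimate at all.

**Proposition B** [Q]. *$\dim_H I=2$.*

Several ingredients have well-known sources. Confining orbits to a parabola is Karpińska's idea [K]. Lemma 2 is a form of the usual pullback construction [SZ, R]. Comparing the singular orbit with a holomorphically moving orbit is the method of Shishikura [Sh]. Sorting zeros by their order of vanishing is a classical device for a single analytic function (see [Mi]), and Lemma 1 applies it to a family. The Cantor set in Section 4 is a lattice variant of the constructions in [Mc, Q].

## 2. Two lemmas

Let $D$ be an open disc, and let $\|\cdot\|$ be the supremum norm on $D$. The first lemma takes the place of transversality.

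**Lemma 1 (zeros).** *Let $X\subset D$. For each $a\in X$, let $h_a\not\equiv0$ be a bounded holomorphic function on $D$ with $h_a(a)=0$. Then $X$ is a countable union of sets $Y$, each with a constant $C_Y$ such that*
$$|a-b|\le C_Y\|h_a-h_b\|\qquad(a,b\in Y).$$

*Proof.* Each $a\in X$ is a simple zero of some derivative $h_a^{(m)}$, $m\ge0$. So there are an integer $j\ge1$ and a closed disc $B\subset D$, with rational centre and radius and containing $a$, such that
$$|a-b|\le j\,|h_a^{(m)}(b)|\qquad\text{for all }b\in B.$$
Group the points of $X$ according to the triple $(m,j,B)$. If $a$ and $b$ belong to the same group, then $b\in B$ and $h_b^{(m)}(b)=0$. Cauchy's estimate gives
$$|a-b|\le j\,|(h_a-h_b)^{(m)}(b)|\le \frac{j\,m!}{\operatorname{dist}(B,\partial D)^m}\,\|h_a-h_b\|.\qquad\square$$

**Lemma 2 (shadowing).** *Let $w_0,w_1,\dots\in\mathbb C$ satisfy*
$$|w_{n+1}-E_\kappa(w_n)|+2\le\tfrac12|e^{w_n}|\qquad(n\ge0,\ \kappa\in D).\tag{2}$$
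*For each $\kappa\in D$, there is exactly one orbit $g_0(\kappa),g_1(\kappa),\dots$ of $E_\kappa$ with $|g_n(\kappa)-w_n|\le1$ for all $n$. Each $g_n$ is holomorphic on $D$.*

*Proof.* Write $g_n=w_n+u_n$ with $|u_n|\le1$. The equations $E_\kappa(g_n)=g_{n+1}$ are equivalent to
$$u_n=\operatorname{Log}\Bigl(1+e^{-w_n}\bigl(w_{n+1}-E_\kappa(w_n)+u_{n+1}\bigr)\Bigr)\qquad(n\ge0).$$
By (2), the argument of the principal logarithm lies in the disc $|\zeta-1|\le\frac12$. On this disc, $\operatorname{Log}$ is 2-Lipschitz and has modulus at most 1. Also, (2) gives $|e^{-w_n}|\le\frac14$.

The right-hand side therefore defines a $\frac12$-contraction of the closed unit ball of $\ell^\infty$, which has a unique fixed point. The iterates starting at $u=0$ have coordinates holomorphic in $\kappa$, and they converge uniformly on $D$. $\square$

We also fix an absolute constant $K\ge1$ such that
$$K^{-1}|e^w|\,|z-z'|\le|e^z-e^{z'}|\le K|e^w|\,|z-z'|\qquad\text{if }|z-w|,\,|z'-w|\le2.\tag{3}$$
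Such a constant exists because $(e^u-e^v)/(u-v)$ extends continuously to the compact set $|u|,|v|\le2$, and has no zero there since $4<2\pi$.

## 3. Proof of Proposition A

Fix an integer $M\ge2$ and let $D=\{|\kappa|<M\}$. It suffices to treat $I(A)\cap D$. Deleting finitely many points of $A$ does not change $I(A)$, so we may assume that
$$|q|\ge5M+5\quad(q\in A),\qquad\sum_{q\in A}\Bigl(\frac{6K}{|q|}\Bigr)^d\le\frac12.\tag{4}$$
For $N\ge0$ and $q_0\in A$, put
$$X=\{a\in D:\ |z_N(a)-q_0|\le1,\ \ \operatorname{dist}(z_n(a),A)\le1\text{ for all }n>N\}.$$
These countably many sets cover $I(A)\cap D$. We fix one and show that $\mathcal H^d(X)=0$.

**Step 1: each $a\in X$ is a zero of a function $h_a$.** Put $w_n=z_{N+n}(a)$. If $q\in A$ is within distance 1 of $w_{n+1}$, then
$$|e^{w_n}|=|w_{n+1}-a|\ge|q|-M-1\ge\max\{4M+4,\ |q|/2\}.\tag{5}$$
For $\kappa\in D$ we have $|w_{n+1}-E_\kappa(w_n)|=|a-\kappa|<2M$, so (2) holds. Let $g_n^a$ be the functions given by Lemma 2, and set
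$$h_a=z_N-g_0^a .$$
This function is bounded and holomorphic on $D$. Since $(w_n)$ is itself an orbit of $E_a$, uniqueness in Lemma 2 gives $h_a(a)=0$.

To see that $h_a\not\equiv0$, note that the recursion $z_{n+1}'=e^{z_n}z_n'+1$ gives $z_N'\ge1$ on the real axis. Thus $z_N(D)$ has diameter at least $2M\ge4$, whereas $g_0^a(D)$ has diameter at most 2.

**Step 2: equal itineraries give close functions.** For $\mathbf q=(q_1,\dots,q_n)\in A^n$, let
$$X_{\mathbf q}=\{a\in X:\ |z_{N+k}(a)-q_k|\le1\text{ for }1\le k\le n\}.$$
For each $n$, these sets cover $X$.

Let $a,b\in X_{\mathbf q}$. For $0\le k\le n$, all values of $g_k^a$ and $g_k^b$ lie within distance 2 of $q_k$. For $k<n$, (5) gives $|e^{q_k}|\ge|q_{k+1}|/(2e)\ge|q_{k+1}|/6$. Hence, by (3), everywhere on $D$,
$$|g_{k+1}^a-g_{k+1}^b|=|e^{g_k^a}-e^{g_k^b}|\ge\frac{|q_{k+1}|}{6K}\,|g_k^a-g_k^b|.$$
Since $|g_n^a-g_n^b|\le4$, we obtain
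$$\|h_a-h_b\|=\|g_0^a-g_0^b\|\le4\prod_{k=1}^n\frac{6K}{|q_k|}.\tag{6}$$

**Step 3: summation.** Let $Y\subset X$ be one of the countably many sets given by Lemma 1. By (6) and (4),
$$\sum_{\mathbf q\in A^n}\bigl(\operatorname{diam}(Y\cap X_{\mathbf q})\bigr)^d\le(4C_Y)^d\Biggl(\sum_{q\in A}\Bigl(\frac{6K}{|q|}\Bigr)^d\Biggr)^{n}\le(4C_Y)^d\,2^{-n}.$$
Letting $n\to\infty$ gives $\mathcal H^d(Y)=0$. Hence $\mathcal H^d(X)=0$. $\square$

## 4. Proof of Proposition B

**Step 1: a family of escaping parameters.** The exponential function is real and positive on the lattice $\Lambda=2\pi\mathbb Z[i]$. Let $\Omega$ be the set of sequences $w=(w_n)_{n\ge0}$ in $\Lambda$ such that
$$w_0=2\pi,\qquad|w_{n+1}-\lambda_n|\le\lambda_n/4,\qquad\text{where }\lambda_n=e^{w_n}.$$
We have $\lambda_0>500$ and $\lambda_{n+1}\ge e^{3\lambda_n/4}\ge2\lambda_n$. Thus $\lambda_n\ge500\cdot2^n$ for every $w\in\Omega$.

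Condition (2) holds on $D=\{|\kappa-2\pi|<2\}$, because $|\kappa|<9$ there and $\lambda_n/4+11\le\lambda_n/2$. The function $g_0$ of Lemma 2 satisfies $|g_0-2\pi|\le1$. By Rouché's theorem on the circle $|\kappa-2\pi|=\frac32$, the equation $g_0(\kappa)=\kappa$ has a solution $\kappa(w)$. For this parameter the shadowing orbit is the singular orbit, so
$$|z_n(\kappa(w))-w_n|\le1\qquad(n\ge0).\tag{7}$$
In particular, $\kappa(w)\in I$.

**Step 2: a probability measure.** Choose an element of $\Omega$ at random by taking each successive term uniformly among its allowed values. Given $w_0,\dots,w_n$, the number of choices for $w_{n+1}$ is comparable to $\lambda_n^2$. A closed disc $B$ of radius $3\rho$, with $\rho\ge1$, contains $O(\rho^2)$ lattice points. So there is an absolute constant $C\ge1$ such that
$$\mathbb P(w_{n+1}\in B\mid w_0,\dots,w_n)\le\min\{1,\ C(\rho/\lambda_n)^2\}.\tag{8}$$
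In particular, each single value has conditional probability at most $C\lambda_n^{-2}$.

Fix $0<d<2$. The right side of (8) is then at most $C(\rho/\lambda_n)^d$.

**Step 3: small sets have small probability.** Let $U\subset\mathbb C$ have diameter at most $r$, where $0<r<1$. Suppose that $\kappa(w)\in U$ for some $w\in\Omega$, and fix this $w$. Define
$$\rho_0=r,\qquad\rho_{k+1}=2K\lambda_k\rho_k ,$$
and let $n\ge1$ be the first index with $\rho_n\ge1$.

Take any $v\in\Omega$ with $\kappa(v)\in U$, and put $\delta_k=|z_k(\kappa(v))-z_k(\kappa(w))|$. Then $\delta_0\le\rho_0$. Suppose that $k<n$ and $\delta_k\le\rho_k$. By (7), $|v_k-w_k|\le\rho_k+2<2\pi$, so $v_k=w_k$. Now (3) gives
$$\delta_{k+1}\le K\lambda_k\delta_k+r\le\rho_{k+1}.$$
By induction,
$$v_k=w_k\quad(k<n),\qquad|v_n-w_n|\le\rho_n+2\le3\rho_n .$$
By Step 2, the probability that a random $v$ satisfies these conditions is at most
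$$C\Bigl(\frac{\rho_n}{\lambda_{n-1}}\Bigr)^d\ \prod_{k=0}^{n-2}\frac{C}{\lambda_k^{2}}
=C(2K)^d\,r^d\prod_{k=0}^{n-2}\frac{C(2K)^d}{\lambda_k^{2-d}}\le C_d\,r^d .$$
Here $C_d$ depends only on $d$, because $\lambda_k\ge2^k$ and $d<2$.

Thus $\{v:\kappa(v)\in U\}$ is contained in an event of probability at most $C_dr^d$. If countably many sets $U_i$, of diameters at most $r_i\in(0,1)$, cover $I$, then the corresponding events cover $\Omega$. Hence $\sum_i r_i^d\ge1/C_d$. This proves $\dim_H I\ge d$ for every $d<2$. $\square$

## 5. Proof of the Theorem

Fix $0<\varepsilon<1$, and let $P=\{x+iy:\ x>0,\ |y|<x^\varepsilon\}$. We first check the known fact that, for $\kappa\in I_R$, the singular orbit eventually stays in $P$.

Let $\kappa=G_s(t)$ and choose $\tau$ with $t_s<\tau<t$. Put $x_n=F^n(t)$ and $y_n=F^n(\tau)$. By (1) and the definition of $t_s$,
$$\operatorname{Re}z_n(\kappa)=x_n+O(1),\qquad|\operatorname{Im}z_n(\kappa)|\le y_n+O(1).$$
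Since $F'\ge e^\tau>1$ on the invariant interval $[\tau,\infty)$, we have $x_n-y_n\to\infty$. Therefore
$$\frac{y_{n+1}+1}{x_{n+1}+1}=e^{y_n-x_n}\to0 .$$
So $y_n=o(x_n)$, which in turn gives
$$\frac{y_{n+1}+1}{(x_{n+1}+1)^\varepsilon}=e^{y_n-\varepsilon x_n}\to0 .$$
Hence $z_n(\kappa)\in P$ for all large $n$.

It follows that $I_R\subset I(A)$, where $A$ is the set of nonzero Gaussian integers within distance 1 of $P$. This set has $O(j^\varepsilon)$ points of real part $j\ge1$, and finitely many other points. So $\sum_{q\in A}|q|^{-d}<\infty$ for every $d>1+\varepsilon$, and Proposition A gives $\dim_H I_R\le1+\varepsilon$.

Since $\varepsilon$ is arbitrary and $I_R$ contains an arc, $\dim_H I_R=1$. Finally, $I=I_R\cup I_E$ has dimension 2 by Proposition B, so $\dim_H I_E=2$. $\square$
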